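\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Uniform Striated Regularity and Sharp Vanishing Viscosity Rates for Nematic Liquid Crystal Flows in a Three Dimensional Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study incompressible nematic liquid crystal flows in a smooth bounded domain of $\mathbb R^3$ with Navier-slip and Neumann boundary conditions. We obtain a lifespan and a Lipschitz bound independent of the viscosity $\ep$ when the initial velocity is Lipschitz and has H\"older continuous first derivatives along a nondegenerate family of tangent vector fields. This covers all $C^{1,\alpha}$ data, as well as vortex patches, and the data need not satisfy the Navier condition. For small $\ep$ the bounds hold on every compact subinterval of the inviscid lifespan. For $C^{1,\alpha}$ data the velocity converges uniformly at the optimal rate $\ep^{1/2}$.
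\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and outer unit normal $n$. This paper concerns Lin's simplification \cite{Lin} of the Ericksen--Leslie model,
\begin{equation}\label{eq}
\left\{\begin{aligned}
&u_t+u\cdot\nabla u+\nabla p=\ep\Delta u-\nabla d\cdot\Delta d,\qquad \dv u=0,\\
&d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\qquad |d|=1.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the director $d$ and the pressure $p$, and $(\nabla d\cdot\Delta d)_i=\partial_id\cdot\Delta d$. For a viscosity $\ep\in(0,1]$ the boundary conditions are
\begin{equation}\label{bc}
u\cdot n=0,\qquad \big((Su)n+Au\big)_\tau=0,\qquad \partial_nd=0\qquad\text{on }\Gamma .
\end{equation}
Here $Su$ is the symmetric gradient, $A$ is a smooth symmetric matrix with no sign condition, and the subscript $\tau$ denotes the tangential part. The inviscid problem is obtained by setting $\ep=0$ and dropping the middle condition, which we call the Navier condition. We ask how much regularity of the data is needed for bounds that are uniform in $\ep$, how long these bounds last, and how fast the solutions converge.

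For constant $d$, \eqref{eq} is the Navier--Stokes system. Iftimie and Sueur \cite{IS} showed that the Navier condition creates a layer of width and amplitude $\sqrt\ep$. Masmoudi and Rousset \cite{MR} obtained a uniform Lipschitz bound in curved domains using seven conormal derivatives. In the half-space, Ayd{\i}n and Kukavica \cite{AK} reduced this number to four, and Ayd{\i}n \cite{Ay} to three in $L^p$ scales. Convergence rates were studied in \cite{GK,XX}. For smooth data and the special condition $\curl u\times n=0$, Wang, Xin and Zang \cite{WXZ} proved the rates $\ep^{1/2}$ in $L^\infty$ and $\ep^{1/4}$ in $H^1$.

The work closest to ours is that of Gao, Guo and Xi \cite{GGX}; see \cite{GGL} for compressible flows. They proved uniform regularity for \eqref{eq}--\eqref{bc} on a short time interval, assuming at least six space-time conormal derivatives and the corresponding compatibility conditions. For data that also lie in $H^3\times H^4$, they obtained the rates $\ep^{3/4}$ in $L^2$ and $\ep^{3/10}$ in $L^\infty$. They left open any rate for $\nabla u$ or $\nabla^2d$.

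We replace conormal Sobolev spaces by the striated regularity of Chemin \cite{Ch}. We use the three dimensional nondegeneracy condition of Gamblin and Saint Raymond \cite{GSR} and the formulation in terms of the velocity due to Bae and Kelliher \cite{BK}. Danchin \cite{Da} and Hmidi \cite{Hm} propagated striated regularity uniformly in the viscosity when there is no boundary. Dutrifoy \cite{Du} treated the Euler equations in bounded domains, and Jiu and Wang \cite{JW} proved convergence in the energy norm for vortex patches under Navier conditions. To our knowledge, uniform striated estimates in the presence of a viscous boundary layer are new even for the Navier--Stokes system.

We use the following notation. The norm of $C^r(\overline\Omega)$ is $\|\cdot\|_r$, with the convention that it is the $W^{r,\infty}$ norm when $r$ is an integer. The H\"older seminorm is $[\cdot]_\alpha$, the $L^2$ norm is $\|\cdot\|$, and $\Omega_r(x)=\Omega\cap B_r(x)$. A vector field is \emph{tangent} if its normal component vanishes on $\Gamma$. Throughout, we fix
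\[
0<\alpha<\beta<1,\qquad \sigma=\tfrac12(\beta-\alpha).
\]
The data always satisfy $\dv u_0=0$ and $|d_0|=1$ in $\Omega$, and $u_0\cdot n=0$ and $\partial_nd_0=0$ on $\Gamma$. Our hypothesis is that there are tangent fields $Y_0^1,\dots,Y_0^{k_0}$ such that
\begin{equation}\label{data}
\|u_0\|_1+\|d_0\|_{1+\beta}+\sum_k\big(\|Y_0^k\|_\alpha+\|Y_0^k\cdot\nabla u_0\|_\alpha\big)\le C_0,\qquad
\min_{\overline\Omega}\max_{j,k}|Y_0^j\times Y_0^k|\ge C_0^{-1}.
\end{equation}

A \emph{Lipschitz solution} on $[0,T]$ is a continuous pair $(u,d)\in L^\infty(0,T;W^{1,\infty})$ that solves \eqref{eq} in distributions, with $u$ tangent and $d$ given by Duhamel's formula for the Neumann heat semigroup. If $\ep>0$, we also require that it be smooth on $\overline\Omega\times(0,T]$ and satisfy \eqref{bc} for $t>0$. We write $Y^k(t)$ for the push-forward of $Y_0^k$ by the flow of $u$.

\begin{theo}[\textbf{Uniform Regularity}]\label{T1}
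Assume \eqref{data}. There are $T_0,C_1>0$, depending only on $\Omega,A,\alpha,\beta,k_0,C_0$, such that for every $\ep\in(0,1]$ the problem \eqref{eq}--\eqref{bc} with data $(u_0,d_0)$ has a unique Lipschitz solution on $[0,T_0]$. For $0<t\le T_0$ it satisfies
\begin{equation}\label{main}
\begin{aligned}
&\|u\|_1+\sqrt{\ep t}\,\|u\|_2+\sum_k\big(\|Y^k\|_\alpha+\|Y^k\cdot\nabla u\|_\alpha\big)\\
&\qquad+\|d\|_{1+\beta}+t^{\frac12-\sigma}\|d\|_{2+\alpha}+t^{1-\sigma}\|d_t\|_{1+\alpha}\le C_1 .
\end{aligned}
\end{equation}
\end{theo}

\begin{rema}
The data may depend on $\ep$. Taking for $Y_0^k$ generators $Z$ of the smooth tangent fields shows that \eqref{data} holds in the following cases.
\begin{itemize}
\item[(a)] $u_0,d_0\in C^{1+\gamma}$ for some $\gamma>0$.
\item[(b)] The data are those of \cite{GGX}. There $Z\cdot\nabla u_0$ and $\nabla d_0$ are Lipschitz; see \cite[Section 3.5]{GGX}.
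\item[(c)] $d_0\in C^{1+\beta}$, and $u_0$ is Lipschitz with two bounded conormal derivatives. Indeed, $Z\cdot\nabla u_0=s^{-1}(u_0\circ e^{sZ}-u_0)+O(s)$ for all small $s$, so $Z\cdot\nabla u_0\in C^{1/2}$. This is less regularity than \cite{AK,Ay} require in the half-space.
\end{itemize}
Vortex patches are covered as well. If $u_0$ is continuous, and of class $C^{1+\alpha}$ on each side of a smooth closed surface in $\Omega$, take fields that are also tangent to that surface.
\end{rema}

\begin{rema}
We do not propagate the higher conormal norms of \cite{GGX}, which are in general infinite for our data. We also do not treat the limit in which the diffusion of $d$ vanishes.
\end{rema}

The proof has four steps, carried out under a provisional Lipschitz bound. First, $d_t$ is more regular than $\Delta d$, so the elastic force is a term of order zero in $u$. Second, a linear change of unknown turns the momentum equation into four scalar equations with homogeneous Neumann or Dirichlet conditions. Third, we estimate $Y^k\cdot\nabla\nabla p$ in $C^\alpha$, for the inviscid part of $p$, by freezing $Y^k$. Fourth, we smooth $Y^k$ at the scale $\sqrt{\ep t}$ in such a way that differentiation along it preserves the scalar boundary conditions. This gives the striated estimate. The provisional bound is then improved by a maximum principle, because vortex stretching is linear in the vorticity once the derivatives of $u$ along a plane are known.

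In the next theorem $(u^\ep,d^\ep)$ denotes the viscous solution.

\begin{theo}[\textbf{Inviscid Limit}]\label{T2}
Let $(u_0,d_0)$ be independent of $\ep$ and satisfy \eqref{data}. The inviscid problem has a unique maximal Lipschitz solution $(u,d)$ on an interval $[0,T^*)$ with $T^*\ge T_0$. Fix any $T<T^*$. For all sufficiently small $\ep$ the following hold on $[0,T]$, with constants independent of $\ep$.
\begin{itemize}
\item[(i)] The solution $(u^\ep,d^\ep)$ exists and satisfies a bound of the form \eqref{main}. For $2\le m<\infty$ and $\eta>0$,
\begin{equation}\label{r1}
\|u^\ep-u\|_{L^m}+\|d^\ep-d\|_{1+\alpha}\le C_m\ep^{\frac12},\qquad \|u^\ep-u\|_{L^\infty}\le C_\eta\ep^{\frac12-\eta}.
\end{equation}
\item[(ii)] Suppose also that $u_0\in C^{1+\alpha}$, and put $a=\min\{\alpha,\frac12\}$. For $2\le m\le\infty$,
\begin{equation}\label{r2}
\|u^\ep-u\|_{L^m}\le C\ep^{\frac12+\frac am},\qquad \|\nabla(u^\ep-u)\|_{L^m}\le C\ep^{\frac am},\qquad \|\Delta(d^\ep-d)\|_{L^\infty}\le C\ep^{\frac12}.
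\end{equation}
\item[(iii)] In case (ii), suppose that $u(t)$ violates the Navier condition at some time $t\in(0,T]$. Then there is $c>0$ such that, for $2\le m\le\infty$,
\begin{equation}\label{r3}
\|(u^\ep-u)(t)\|_{L^m}\ge c\,\ep^{\frac12+\frac1{2m}},\qquad \|\nabla(u^\ep-u)(t)\|_{L^m}\ge c\,\ep^{\frac1{2m}}.
\end{equation}
\end{itemize}
\end{theo}

\begin{rema}
The hypothesis of (iii) holds for small $t>0$ if $u_0$ violates the Navier condition. So the $L^\infty$ rate for the velocity in \eqref{r2} is optimal for every $\alpha$, and all its velocity rates are optimal when $\alpha\ge\frac12$. Data in $H^3\times H^4$ allow $\alpha=\frac12$. For them the rate $\ep^{3/10}$ of \cite{GGX} becomes $\ep^{1/2}$, and $\nabla u^\ep$ and $\nabla^2d^\ep$ converge in $L^2$ at the rates $\ep^{1/4}$ and $\ep^{1/2}$.

The lower bounds agree with the expansion in \cite{IS}. In the situation of (iii) they exclude the estimate $\|u^\ep-u\|^2\le C\ep^{2-s}$ with $s<\frac12$ stated in \cite[Theorem 1.1]{XX}. The argument there takes boundary traces in $H^s(\Omega)$, which requires $s>\frac12$.
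\end{rema}

Section \ref{S2} contains the linear tools and Section \ref{S3} the a priori estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

\section{Preliminaries}\label{S2}

Let $\rho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\dist(\cdot,\Gamma)$ near $\Gamma$. Put $N=-\nabla\rho$ and $\Pi=I-N\otimes N$. Near $\Gamma$, let $\pi$ be the nearest point projection onto $\Gamma$. Let $\PP$ be the Helmholtz projection and $\QQ=I-\PP$. We write $W^{-1,m}$ for the dual of $W^{1,m/(m-1)}(\Omega)$. We fix $q<\infty$ and $\kappa$ with
\begin{equation}\label{q}
5/q<\min\{\sigma,1-\beta\},\qquad \kappa=\tfrac12(1+\alpha+3/q)<1-\sigma<1-1/q .
\end{equation}
The first two propositions are classical.

\begin{prop}\label{P1}
Let $0<\gamma<1$ and $1<m<\infty$. The projection $\PP$ is bounded on $L^m$ and on $W^{1,m}$. If $\Delta g=F$ in $\Omega$ and $\partial_ng=b$ on $\Gamma$, then
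\begin{gather}
\|\nabla g\|_{1+\gamma}\le C_\gamma\big(\|F\|_\gamma+\|b\|_{C^{1+\gamma}(\Gamma)}\big),\qquad
\|\nabla g\|_{L^m}\le C_m\big(\|F\|_0+\|b\|_{L^\infty(\Gamma)}\big),\label{E1}\\
\|\nabla g\|_{W^{1,m}}\le Cm\big(\|F\|_0+\|b\|_{W^{1,\infty}(\Gamma)}\big)\qquad(m\ge2).\label{E2}
\end{gather}
Let $x_0\in\overline\Omega$ and $r\le\operatorname{diam}\Omega$. If $g$ is harmonic in $\Omega_r(x_0)$ and $\partial_ng=0$ on $\Gamma\cap B_r(x_0)$, then
\begin{equation}\label{E3}
\sup_{\Omega_{r/2}(x_0)}\big(|\nabla g|+r|\nabla^2g|\big)\le Cr^{-3/2}\|\nabla g\|_{L^2(\Omega_r(x_0))}.
\end{equation}
\end{prop}

See \cite{ADN,FM}. The linear growth in \eqref{E2} follows from the $bmo$ estimate of \cite{CDS} and the John--Nirenberg inequality, after subtracting a $W^{2,\infty}$ function with normal derivative $b$.

Let $e^{t\Delta}$ be the Neumann heat semigroup. Let $\mathcal A=-\PP\Delta$ be the Stokes operator on $\PP L^m$, with the velocity conditions in \eqref{bc}.

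\begin{prop}\label{P2}
Let $0<t\le T$ and $3<m<\infty$. For $r\in[0,2)\setminus\{1\}$ and $r\le r'<3$, and with $\partial_ng=0$ if $r>1$,
\begin{equation}\label{H1}
\|e^{t\Delta}g\|_{r'}\le Ct^{-(r'-r)/2}\|g\|_r .
\end{equation}
For $0\le r<2-3/m$,
\begin{equation}\label{H2}
\|e^{t\Delta}g\|_r\le Ct^{-(r+3/m)/2}\|g\|_{L^m},\qquad \|e^{t\Delta}g\|_{L^m}\le Ct^{-1/2}\|g\|_{W^{-1,m}} .
\end{equation}
The first bound in \eqref{H2} also holds for the Dirichlet heat semigroup and for $e^{-t\mathcal A}$. If $z_t+\ep\mathcal Az=\PP F$ and $z(0)=0$, then, uniformly in $\ep\in(0,1]$,
\begin{equation}\label{H3}
\|z_t\|_{L^m(\Omega\times(0,t))}\le C\|F\|_{L^m(\Omega\times(0,t))}.
\end{equation}
\end{prop}

For the heat semigroups see \cite{Lu}. For analyticity and maximal regularity of the Stokes problem see \cite[Chapter 7]{PS}, where $Au$ enters as a lower order boundary term. The uniformity in \eqref{H3} follows by rescaling time.

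By Gronwall's lemma we also mean its singular version \cite[Lemma 7.1.1]{He}. Suppose that $\phi\ge0$ is integrable and $\phi(t)\le b(t)+C\int_0^t(t-s)^{-\gamma}\phi(s)\,ds$ with $\gamma<1$. If $b$ is nondecreasing, or is a multiple of $t^{-\gamma'}$ with $\gamma'<1$, then $\phi\le C'b$ on $(0,T]$.

In the next two lemmas $u$ is divergence free and tangent, with $\|u\|_1\le\Lambda$ on $[0,T]$. Constants may depend on $\Lambda$ and $T$, but not on $\ep\in(0,1]$. We put
\[
D_t=\partial_t+u\cdot\nabla,\qquad L=D_t-\ep\Delta .
\]
Tangency gives $|D_t\rho|\le C\rho$.

\begin{lemm}\label{LS}
Let $\mathcal S(t,s)$ be the solution operator of $Lz=0$ with homogeneous Neumann or Dirichlet condition. Then
\begin{align}
\|\mathcal S(t,s)g\|_r&\le C\big(\ep(t-s)\big)^{-r/2}\|g\|_0,&&0\le r<2,\label{S1}\\
\|\mathcal S(t,s)g\|_\gamma&\le C\|g\|_\gamma,&&0<\gamma\le1.\label{SH}
\end{align}
In the Dirichlet case, \eqref{SH} requires $g=0$ on $\Gamma$.
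\end{lemm}

\begin{proof}
The operators $\mathcal S$ are contractions on $L^\infty$. By composing them, we may assume that $\tau=t-s$ is below a small constant depending on $\Lambda$ and $\Omega$. Distances between trajectories of $u$ then change by at most a factor $2$ on $[s,t]$. Let $\delta=\sqrt{\ep\tau}$. Given $x_0\in\overline\Omega$, let $X$ be the trajectory with $X(t)=x_0$, and put
\[
Q=\{(x,t'):\ s<t'<t,\ x\in\Omega_{40\delta}(X(t'))\}.
\]
Suppose that $Lz=0$ in $Q$, and that the boundary condition holds where $\overline Q$ meets $\Gamma$. We claim that, for $0<\gamma'<1$,
\begin{equation}\label{loc}
\delta\sup_{\Omega_\delta(x_0)}|\nabla z(t)|+\delta^{1+\gamma'}[\nabla z(t)]_{\gamma',\Omega_\delta(x_0)}\le C\sup_Q|z| .
\end{equation}
If $\dist(x_0,\Gamma)\ge4\delta$, use the variables $(x-X(t'))/\delta$ and $(t'-s)/\tau$. The equation becomes a heat equation on $B_2\times(0,1)$ with the bounded drift $\tau(u(x)-u(X))/\delta$.

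Otherwise, follow the trajectory through $\pi x_0$. It lies on $\Gamma$ and stays in one chart of normal coordinates. Translate the tangential coordinates along it and rescale as before. We obtain a uniformly parabolic equation on a fixed half-cylinder, with uniformly Lipschitz leading coefficients and bounded drift. The boundary condition is a flat Dirichlet or Neumann condition. In both cases the local $W^{2,1}_m$ estimates \cite[Chapter IV]{LSU} with large $m$ give \eqref{loc}. This proves \eqref{S1}.

For \eqref{SH}, let $z(t')=\mathcal S(t',s)g$ and $c=g(X(s))$, and consider the barrier
\[
b=\big(|x-X(t')|^2+\delta^2\big)^{\gamma/2}\exp\big(e^{-\rho/\delta}\big).
\]
We have $|D_tb|\le Cb$ and $|\Delta b|\le C\delta^{-2}b$, so $|Lb|\le Cb/\tau$. On $\Gamma$ we have $\partial_n\log b\ge1/\delta-\gamma/(2\delta)>0$. At time $s$, $|z-c|\le C\|g\|_\gamma b$. In the Dirichlet case this inequality also holds on $\Gamma$ for all $t'$, because $|c|\le C\|g\|_\gamma\dist(X(s),\Gamma)^\gamma$. Comparison with a multiple of $e^{C(t'-s)/\tau}b$ gives
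\[
|z-c|\le C\|g\|_\gamma\big(|x-X(t')|+\delta\big)^\gamma .
\]
This bounds the H\"older quotient of $z(t)$ at $x,x_0$ when $|x-x_0|\ge\delta$. For closer points, apply \eqref{loc} to $z-c$. In the Dirichlet case with $\overline Q$ meeting $\Gamma$, apply it to $z$ instead, noting that then $|c|\le C\|g\|_\gamma\delta^\gamma$.
\end{proof}

Fix $0\le\phi\in C_c^\infty(B_1)$ with $\phi(0)>0$. For $0<\delta\le1+\sqrt T$ define
\[
Jg(x)=\int_\Omega k(x,x')g(x')\,dx',\qquad k(x,x')=\frac{\phi((x-x')/\delta)}{\int_\Omega\phi((x-x'')/\delta)\,dx''}.
\]
The following is a commutator estimate of Friedrichs type.

\begin{lemm}\label{LJ}
We have
\[
|Jg-g|+\delta|\nabla Jg|+\delta^2|\nabla^2Jg|\le C\delta^\alpha\|g\|_\alpha,\qquad
|D_tJg-D_tg|\le C\delta^\alpha\big(\|g\|_\alpha+\|D_tg\|_\alpha\big).
\]
\end{lemm}

\begin{proof}
The first bound follows from $\int k\,dx'=1$ and $|\nabla_x^jk|\le C\delta^{-3-j}$. Integration by parts gives
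\[
D_tJg-JD_tg=\int_\Omega k_1(x,x')g(x')\,dx',\qquad k_1=\big(u(x)\cdot\nabla_x+u(x')\cdot\nabla_{x'}\big)k,
\]
and $\int k_1\,dx'=0$. Applied to the numerator of $k$, the operator in $k_1$ gives $\delta^{-1}(u(x)-u(x'))\cdot\nabla\phi=O(1)$. Applied to the denominator, it gives the integral of this expression, since $u$ is divergence free and tangent. Hence $|k_1|\le C\delta^{-3}$. We may replace $g(x')$ by $g(x')-g(x)$, and the second bound follows.
\end{proof}

The last lemma uses Stein's argument for power weights \cite{St}.

\begin{lemm}\label{LW}
Let $0<\mu<3$ and $\vartheta=(|x-x_0|^2+\delta^2)^{(\mu-3)/2}$. Then $\PP$ and $\QQ$ are bounded on $L^2(\vartheta\,dx)$, uniformly in $x_0\in\overline\Omega$ and $\delta\in(0,1]$.
\end{lemm}

\begin{proof}
Let $\chi_0$ be the indicator of $\Omega_\delta(x_0)$, and $\chi_j$ that of $\Omega_{2^j\delta}(x_0)\setminus\Omega_{2^{j-1}\delta}(x_0)$. For $l\ge j+3$, \eqref{E3} applies to the potential of $\QQ(\chi_lg)$ on $\Omega_{2^{l-1}\delta}(x_0)$. Since $\QQ$ is an orthogonal projection, it follows that $\|\chi_j\QQ\chi_l\|_{L^2\to L^2}\le C2^{-3|j-l|/2}$ for all $j,l$. The weight costs at most a factor $C2^{(3-\mu)|j-l|/2}$, so Schur's test applies.
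\end{proof}

\section{A priori estimates}\label{S3}

In this section $(u,d)$ is a Lipschitz solution on $[0,T']$, where $T'\le T$. Its data satisfy \eqref{data}, and
\begin{equation}\label{Lam}
\|u\|_1+\|\nabla d\|_0\le\Lambda\qquad\text{on }[0,T'].
\end{equation}
Constants depend only on $\Lambda$, $T$ and the parameters listed in Theorem \ref{T1}.

\begin{theo}[a priori estimates]\label{T3}
Let $\ep\in(0,1]$. Assume \eqref{Lam} and the qualitative properties
\begin{equation}\label{qual}
u\in C([0,T'];H^1),\qquad \sup_{0<t\le T'}t^{1-\sigma}\|u(t)\|_{1+\alpha}<\infty .
\end{equation}
Then the left side of \eqref{main} and $t^{1-\sigma}\|u_t\|_0$ are bounded on $(0,T']$ by a constant independent of $\ep$ and $T'$.
\end{theo}

\subsection{Estimates for the Director}

Put $f=-\nabla d\cdot\Delta d$. Since $\partial_id\cdot d=0$, the director equation gives
\begin{equation}\label{f}
f=-\Sigma u-h,\qquad \Sigma_{ij}=\partial_id\cdot\partial_jd,\qquad h_i=\partial_id\cdot d_t .
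\end{equation}

\begin{lemm}\label{Ld}
Let $\ep\in[0,1]$ and assume \eqref{Lam}. Then
\begin{gather}
\|d\|_{1+\beta}+t^{\frac12-\sigma}\big(\|d\|_{2+\alpha}+\|d_t\|_\alpha\big)+t^{1-\sigma}\|d_t\|_{1+\alpha}\le C,\label{d1}\\
\|\Sigma\|_\alpha+t^{1-\sigma}\big(\|\Sigma\|_{1+\alpha}+\|h\|_{1+\alpha}+\|f\|_1+\|\Delta d\|_1\big)\le C.\label{d2}
\end{gather}
\end{lemm}

\begin{proof}
Write $d_t-\Delta d=G$, where $G=-u\cdot\nabla d+|\nabla d|^2d$ is bounded. Duhamel's formula and \eqref{H1} give $\|d\|_{1+\beta}\le C$, and hence $\|G\|_\beta\le C$. A second application gives
\[
\|d(t)\|_{2+\alpha}\le Ct^{\sigma-\frac12}+C\int_0^t(t-s)^{\sigma-1}ds\le Ct^{\sigma-\frac12}.
\]
The same bound follows for $\|d_t\|_\alpha$ and $\|f\|_0$.

Apply \eqref{H3} to $u$ multiplied by a time cutoff that vanishes before $t/4$ and equals $1$ after $t/2$. The source is $O(1/t)$, so
\begin{equation}\label{ut}
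\|u_t\|_{L^q(\Omega\times(t/2,t))}\le Ct^{1/q-1}.
\end{equation}
For $\ep=0$ this follows directly from $u_t=\PP(f-u\cdot\nabla u)$.

Now differentiate the director equation in time, using difference quotients if $\ep=0$. We have $|G_t|\le C(|u_t|+|d_t|+|\nabla d_t|)$. Thus, for $t/2<t'\le t$,
\[
\|d_t(t')\|_{1+\alpha}\le \frac{Ct^{\sigma-1/2}}{(t'-t/2)^{1/2}}+C\int_{t/2}^{t'}(t'-s)^{-\kappa}\big(\|u_t\|_{L^q}+\|d_t\|_1\big)\,ds .
\]
By \eqref{q}, \eqref{ut} and H\"older's inequality, $u_t$ contributes at most $Ct^{-\kappa}\le Ct^{\sigma-1}$. Gronwall's lemma completes \eqref{d1}. Finally, \eqref{d2} follows from \eqref{f}, the director equation and the inequality $\|gg'\|_r\le C(\|g\|_0\|g'\|_r+\|g\|_r\|g'\|_0)$.
\end{proof}

\subsection{Reduction to Scalar Boundary Conditions}

From now on we assume the hypotheses of Theorem \ref{T3}. Let $\omega=\curl u$. Differentiating $u\cdot n=0$ along $\Gamma$, we can write the Navier condition as
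\[
\Pi\partial_nu=Ku\quad\text{on }\Gamma,\qquad K=\Pi(\nabla N-2A).
\]
Equivalently, $\omega\times n=Bu$ with $B=K+\Pi\nabla N$.

Following \cite{MR}, we split $p=p_1+\ep p_2$, where $\nabla p_1=\QQ(f-u\cdot\nabla u)$ and $\nabla p_2=\QQ\Delta u$. On $\Gamma$ we have $f\cdot n=0$ and $\Delta u\cdot n=-\dv_\Gamma(\omega\times n)$. Therefore
\begin{equation}\label{p}
\begin{aligned}
\Delta p_1&=\dv f-\partial_iu_j\partial_ju_i,&\qquad\partial_np_1&=(u\cdot\nabla N)\cdot u,\\
\Delta p_2&=0,&\partial_np_2&=-\dv_\Gamma(Bu).
\end{aligned}
\end{equation}

Extend $K$ smoothly from $\Gamma$ to $\overline\Omega$ so that $|\rho K|\le\frac12$, and define
\[
U=Mu:=\big(\Pi u+\rho Ku,\ N\cdot u\big)\in\mathbb R^3\times\mathbb R .
\]
The matrix $M(x)$ has a smooth left inverse, because $(U_1,U_2,U_3)+U_4N=(I+\rho K)u$. Since $\partial_n\Pi=0$ and $\partial_n\rho=-1$,
\begin{equation}\label{Ubc}
\partial_nU_1=\partial_nU_2=\partial_nU_3=0,\qquad U_4=0\qquad\text{on }\Gamma .
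\end{equation}
Moreover $LU=H+R$, where
\[
H=(u\cdot\nabla M)u+M(f-\nabla p_1),\qquad R=-\ep\big(M\nabla p_2+2\partial_iM\partial_iu+(\Delta M)u\big).
\]
By \eqref{p} and \eqref{E1},
\begin{equation}\label{HR}
H_4=0\ \text{ on }\Gamma,\qquad \|R\|_1\le C\ep\|u\|_{3-\alpha},\qquad \|R\|_{L^q}\le C\ep\|u\|_1 .
\end{equation}

Call a field $Z$ that is smooth in $x$ \emph{adapted} if it is tangent and $[N,Z]=N\cdot\nabla Z-Z\cdot\nabla N$ vanishes on $\Gamma$. If $Z$ is adapted, then $Z\cdot\nabla U$ again satisfies \eqref{Ubc}. If $Z'$ is tangent and $\partial_nZ'=0$ on $\Gamma$, then $(I-\rho\nabla N)Z'$ is adapted. For any $Z$,
\begin{equation}\label{LZ}
L(Z\cdot\nabla U)=Z\cdot\nabla(H+R)+(LZ-Z\cdot\nabla u)\cdot\nabla U-2\ep\,\partial_iZ\cdot\nabla\partial_iU .
\end{equation}

Put $W^k=Y^k\cdot\nabla u$, so that $D_tY^k=W^k$. The quantities to be estimated are
\[
y(t)=1+\sup_{s\le t}\sum_k\|Y^k(s)\|_\alpha,\qquad w(t)=\sum_k\|W^k(t)\|_\alpha,\qquad P(t)=1+\sup_{s\le t}s^{1-\sigma}\|\nabla^2p_1(s)\|_0 .
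\]
By \eqref{qual} the flow is of class $C^{1+\alpha}$, so $y$ is finite and $w$ is integrable. By \eqref{qual}, \eqref{d2} and \eqref{E1}, $P$ is finite.

The flow preserves $\Gamma$ and is bi-Lipschitz with a constant determined by $\Lambda$ and $T$. Hence each $Y^k$ is tangent, and
\begin{equation}\label{Y}
|Y^k|\le C,\qquad \max_{j,k}|Y^j\times Y^k|\ge C^{-1},\qquad y(t)\le C+C\int_0^tw\,ds .
\end{equation}
Let $\mathcal T(x,t)$ be the plane spanned by a pair that attains this maximum. Its unit vectors are combinations of that pair with bounded coefficients. On $\Gamma$ it is the tangent plane.

We will repeatedly freeze a field $Y\in C^\alpha$ at a point. If $z\in C^1(\overline\Omega)$ and $e=Y(x_0)$, then
\begin{equation}\label{fr}
|\partial_ez(x)-\partial_ez(x_0)|\le\big([Y\cdot\nabla z]_\alpha+[Y]_\alpha\|\nabla z\|_0\big)|x-x_0|^\alpha .
\end{equation}

\subsection{Estimates for the Pressure}

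\begin{lemm}\label{Lp}
For $0<t\le T'$,
\begin{gather}
\|H\|_1\le CPt^{\sigma-1},\qquad \sum_k\|Y^k\cdot\nabla H\|_\alpha\le C\big(w+Pyt^{\sigma-1}\big),\label{p1}\\
t^{1-\sigma}\|\nabla^2p_1\|_0\le C\log(2+w+y).\label{p2}
\end{gather}
\end{lemm}

\begin{proof}
By \eqref{E2} and \eqref{d2},
\begin{equation}\label{p3}
\|\nabla p_1\|_{W^{1,m}}\le Cm\,t^{\sigma-1}\qquad(m\ge2).
\end{equation}
In particular $\|\nabla p_1\|_0\le Ct^{\sigma-1}$, which gives the first bound in \eqref{p1}. Fix $t$ and $k$, write $Y=Y^k$, and put
\[
\Theta=t^{\sigma-1}+\|\nabla^2p_1\|_0,\qquad \mathcal K=w+y\Theta,\qquad V=Y\cdot\nabla\nabla p_1 .
\]
By \eqref{f} and \eqref{d2}, $\|Y\cdot\nabla f\|_\alpha\le C\mathcal K$. Also $\|V\|_0\le C\mathcal K$. So the second bound in \eqref{p1} will follow from
\begin{equation}\label{V}
[V]_\alpha\le C\mathcal K .
\end{equation}
Note that $[V]_\alpha$ is finite, since $p_1(t)$ is smooth.

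\emph{Step 1: the frozen problem.} Let $D=\Omega_\ell(x_0)$ with $\ell$ small, where either $B_\ell(x_0)\subset\Omega$ or $x_0\in\Gamma$. Let $e=Y(x_0)$. Put $Z=e$ in the first case and $Z=\Pi e$ in the second. Since $Y$ is tangent, $|Z-e|\le C\ell$ on $D$. Let $g=Z\cdot\nabla p_1$. Then $\nabla g-V$ has oscillation at most $C\mathcal K\ell^\alpha$ on $D$.

For a constant vector $c$ the field $c\cdot\nabla u$ is divergence free. Hence \eqref{p} gives $\Delta g=\dv\Xi+\xi$, with
\begin{align*}
\Xi&=\partial_ef-\partial_ef(x_0)-2\big(\partial_eu-\partial_eu(x_0)\big)\cdot\nabla u+(Z-e)\Delta p_1,\\
\xi&=2\partial_iZ\cdot\nabla\partial_ip_1+\Delta Z\cdot\nabla p_1-(\dv Z)\Delta p_1 .
\end{align*}
On $D$ we have $|\xi|\le C\mathcal K$ and, by \eqref{fr}, $|\Xi|\le C\mathcal K\ell^\alpha$. In the boundary case,
\[
\partial_ng=Z\cdot\nabla\big((u\cdot\nabla N)\cdot u\big)+[N,Z]\cdot\nabla p_1 ,
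\]
and by \eqref{fr} this has oscillation at most $C\mathcal K\ell^\alpha$ on $\Gamma\cap B_\ell(x_0)$. Consequently $\tilde g=g-\nabla g(x_0)\cdot x$ satisfies
\[
|\partial_n\tilde g|\le C\mathcal K\ell^\alpha\ \text{ on }\Gamma\cap B_\ell(x_0),\qquad |\nabla\tilde g|\le C([V]_\alpha+\mathcal K)\ell^\alpha\ \text{ on }D .
\]

\emph{Step 2: harmonic comparison.} Write $\tilde g=g_1+g_2$, where $g_2$ is harmonic in $D$, equals $\tilde g$ on the spherical part of $\partial D$, and has zero normal derivative on $\Gamma\cap B_\ell(x_0)$. Then
\[
\int_D|\nabla g_1|^2=\int_D(\Xi\cdot\nabla g_1-\xi g_1)+\int_{\Gamma\cap B_\ell(x_0)}(\partial_n\tilde g-\Xi\cdot n)g_1 .
\]
The Poincar\'e and trace inequalities give $\|\nabla g_1\|_{L^2(D)}\le C\mathcal K\ell^{\alpha+3/2}$. By \eqref{E3} it follows that $|\nabla^2g_2|\le C([V]_\alpha+\mathcal K)\ell^{\alpha-1}$ on $\Omega_{\ell/2}(x_0)$. Thus, whenever $\Omega_r(x)\subset\Omega_{\ell/2}(x_0)$,
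\begin{equation}\label{camp}
r^{-\alpha-\frac32}\inf_c\|V-c\|_{L^2(\Omega_r(x))}\le C(r/\ell)^{1-\alpha}[V]_\alpha+C(\ell/r)^{\alpha+\frac32}\mathcal K .
\end{equation}

Let $\lambda\ge2$ and $x\in\overline\Omega$. If $\dist(x,\Gamma)\ge\lambda r$, take $x_0=x$ and $\ell=\lambda r$. Otherwise take $x_0=\pi x$ and $\ell=4\lambda r$. When $\lambda r$ is not small, use $\|V\|_0\le C\mathcal K$ instead. By Campanato's characterization of H\"older continuity \cite[Chapter III]{Gi}, \eqref{camp} yields
\[
[V]_\alpha\le C\lambda^{\alpha-1}[V]_\alpha+C_\lambda\mathcal K .
\]
Choosing $\lambda$ large proves \eqref{V}.

\emph{Step 3: the logarithmic bound.} Average \eqref{fr}, with $z=\nabla p_1$, over $\Omega_r(x_0)$ for small $r$. Using \eqref{V}, and \eqref{p3} with $m=\log(1/r)$, we get
\[
|V(x_0)|\le Ct^{\sigma-1}\log(1/r)+Cr^\alpha(w+y\Theta).
\]
A symmetric $3\times3$ matrix is controlled by its trace and its action on a plane. We apply this to $\nabla^2p_1$ and $\mathcal T$. Since $|\Delta p_1|\le Ct^{\sigma-1}$, the last bound also holds for $\Theta$. Taking $r^\alpha=c/(2+w+y)$ with small $c$ gives \eqref{p2}.
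\end{proof}

\subsection{Estimates at the Viscous Scale}

\begin{lemm}\label{Lv}
For $0\le r\le2-\alpha$ we have $\|u(t)\|_{1+r}\le CP(t)(\ep t)^{-r/2}$.
\end{lemm}

\begin{proof}
Let $Z_i=(I-\rho\nabla N)\Pi e_i$, where $e_1,e_2,e_3$ is the standard basis. These fields are adapted. Let $\mathcal U$ be the list of the functions
\[
Z_i\cdot\nabla U_j\ \text{ and }\ \rho\,\partial_iU_j\quad(i\le3,\ j\le4),\qquad N\cdot\nabla U_j\quad(j\le3).
\]
Each of them satisfies a homogeneous Dirichlet or Neumann condition.

At every point of $\overline\Omega$, the linear map $(u,\nabla u)\mapsto(u,\mathcal U,\dv u)$ is injective. This is clear in $\Omega$. On $\Gamma$, the values of $u$ and $\mathcal U$ determine the tangential derivatives and $\Pi\partial_nu$, and then $\dv u$ determines $n\cdot\partial_nu$. Hence $\nabla u$ is a linear combination of $u$ and $\mathcal U$ with smooth coefficients. By interpolation, $\|u\|_{3-\alpha}\le C(1+\|\mathcal U\|_{2-\alpha})$.

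By \eqref{LZ}, \eqref{HR} and \eqref{p1}, $\|L\mathcal U\|_0\le CPt^{\sigma-1}+C\ep\|u\|_{3-\alpha}$. Duhamel's formula from time $t/2$ and \eqref{S1} give, for $t/2<t'\le t$,
\[
\|u(t')\|_{3-\alpha}\le CP(t)\big(\ep(t'-t/2)\big)^{\frac\alpha2-1}+C\ep^{\frac\alpha2}\int_{t/2}^{t'}(t'-s)^{\frac\alpha2-1}\|u(s)\|_{3-\alpha}\,ds .
\]
Gronwall's lemma proves the case $r=2-\alpha$. The other cases follow by interpolation with \eqref{Lam}.
\end{proof}

\subsection{Striated Estimates for the Velocity}

\begin{lemm}\label{LY}
Let $Y=Y^k$, $W=W^k$ and $0<\delta\le\sqrt T$. There is an adapted field $\widehat Y$ such that
\begin{equation}\label{Yh}
|\widehat Y-Y|+\delta|\nabla\widehat Y|+\delta^2|\nabla^2\widehat Y|\le C\delta^\alpha y,\qquad |D_t\widehat Y-W|\le C\delta^\alpha(y+w).
\end{equation}
In particular $\|\widehat Y\|_\alpha\le Cy$.
\end{lemm}

\begin{proof}
Let $\chi$ be a smooth cutoff equal to $1$ near $0$. Take its support so small that $\pi$ is smooth on the support of $\chi(\rho/\delta)$ for all $\delta\le\sqrt T$. Define
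\[
Y^\flat=(I-\rho\nabla N)\big((\Pi JY)\circ\pi\big),\qquad \widehat Y=JY+\chi(\rho/\delta)(Y^\flat-JY).
\]
The field $(\Pi JY)\circ\pi$ is tangent and has zero normal derivative, so $\widehat Y$ is adapted.

By Lemma \ref{LJ}, $JY$ satisfies \eqref{Yh}. Since $|D_t\chi(\rho/\delta)|\le C$, it remains to check \eqref{Yh} for $Y^\flat$ on the support of the cutoff. The first bound follows from Lemma \ref{LJ} and the identity $\Pi Y=Y$ on $\Gamma$.

For the second, note that $D_t$ acts along $\Gamma$. So on $\Gamma$ we have $(D_t\Pi)Y+\Pi W=D_t(\Pi Y)=W$, and therefore
\[
D_t(\Pi JY)=W+O\big(\delta^\alpha(y+w)\big)\qquad\text{on }\Gamma .
\]
For $g=\Pi JY$ the chain rule gives
\[
D_t(g\circ\pi)=(D_tg)\circ\pi+\big(u\cdot\nabla\pi-u\circ\pi\big)\cdot(\nabla g)\circ\pi .
\]
The field $u\cdot\nabla\pi-u\circ\pi$ is Lipschitz and vanishes on $\Gamma$, so the last term is $O(\delta^\alpha y)$. Finally, $|W\circ\pi-W|\le C\delta^\alpha w$, while $\rho\nabla N$ and $D_t(\rho\nabla N)$ are $O(\delta)$.
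\end{proof}

\begin{lemm}\label{Lw}
For $0<t\le T'$ we have $w(t)\le CP(t)y(t)$.
\end{lemm}

\begin{proof}
Fix $t$ and write $P=P(t)$ and $y=y(t)$. Use Lemma \ref{LY} on $[0,t]$ with the fixed scale $\delta=\sqrt{\ep t}$. The function $\widehat Y\cdot\nabla U$ satisfies \eqref{Ubc}. By \eqref{LZ}, $L(\widehat Y\cdot\nabla U)=Y\cdot\nabla H+\mathcal R$, where
\[
\mathcal R=(\widehat Y-Y)\cdot\nabla H+\widehat Y\cdot\nabla R+\big(D_t\widehat Y-\widehat Y\cdot\nabla u\big)\cdot\nabla U-\ep\Delta\widehat Y\cdot\nabla U-2\ep\,\partial_i\widehat Y\cdot\nabla\partial_iU .
\]
We use \eqref{HR}, \eqref{p1}, \eqref{Yh} and Lemma \ref{Lv}. At time $s\le t$, the five terms are bounded by $C\delta^\alpha$ times, respectively,
\[
Pys^{\sigma-1},\qquad Py\,t^{-\frac\alpha2}s^{\frac\alpha2-1},\qquad y+w(s),\qquad y\,t^{-1},\qquad Py\,(ts)^{-\frac12}.
\]
Consequently,
\begin{equation}\label{R}
\int_0^t\big(\ep(t-s)\big)^{-\frac\alpha2}\|\mathcal R(s)\|_0\,ds\le CPy+C\int_0^t(t-s)^{-\frac\alpha2}w(s)\,ds .
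\end{equation}

At time $0$ we have $\widehat Y\cdot\nabla U=Y_0\cdot\nabla U(0)+O(\delta^\alpha)$, and $\|Y_0\cdot\nabla U(0)\|_\alpha\le C$. To use \eqref{SH} for the fourth component, we need two boundary values to vanish. First, $Y\cdot\nabla H_4=0$ on $\Gamma$ by \eqref{HR}. Second, $Y_0\cdot\nabla U_4(0)=0$ on $\Gamma$. To see this, average it over a box at the boundary, in normal coordinates, with tangential sides $r$ and height $r^2$. Freeze $Y_0$, integrate by parts tangentially and use $|U_4|\le C\rho$. The average is $O(r^\alpha)$, and we let $r\to0$.

By \eqref{qual}, Duhamel's formula holds in $L^2$ from time $0$. Apply \eqref{SH} to $Y_0\cdot\nabla U(0)$ and $Y\cdot\nabla H$. Apply \eqref{S1} to the initial error and to $\mathcal R$. With \eqref{p1} and \eqref{R}, this gives
\[
\|\widehat Y\cdot\nabla U(t)\|_\alpha\le CPy+C\int_0^t(t-s)^{-\frac\alpha2}w(s)\,ds .
\]
By Lemma \ref{Lv},
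\[
\|(Y-\widehat Y)\cdot\nabla U(t)\|_\alpha\le Cy\big(1+\delta^\alpha\|u(t)\|_{1+\alpha}\big)\le CPy .
\]
We return to $u$ by the left inverse of $M$ and sum over $k$, obtaining
\[
w(t)\le CP(t)y(t)+C\int_0^t(t-s)^{-\frac\alpha2}w(s)\,ds .
\]
Since $Py$ is nondecreasing and $w$ is integrable, Gronwall's lemma applies.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Lemma \ref{Lw} and \eqref{p2} give $P\le C\log(2+CPy)$, and hence $P\le C\log(2+y)$. By \eqref{Y},
\[
y(t)\le C+C\int_0^ty\log(2+y)\,ds .
\]
Thus $y$, $P$ and $w$ are bounded. Lemmas \ref{Ld} and \ref{Lv} bound the remaining terms in \eqref{main}. Finally, $U_t=-u\cdot\nabla U+\ep\Delta U+H+R$. By \eqref{p} and \eqref{E2}, $\|R\|_0\le C\ep\|u\|_2\le Ct^{-1/2}$. Since $\sigma<\frac12$, we get $\|u_t\|_0\le Ct^{\sigma-1}$. \qed

\section{Proof of Theorem \ref{T1} (Uniform Regularity)}\label{S4}

We first prove uniqueness and local existence, and then remove the assumption \eqref{Lam}.

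\begin{lemm}\label{LE}
Let $(u',d')$ and $(u,d)$ be Lipschitz solutions with viscosities $\ep',\ep\in[0,1]$, both satisfying \eqref{data} and \eqref{Lam}. Put $v=u'-u$, $\varphi=d'-d$ and $E=\|v\|^2+\|\varphi\|_{H^1}^2$. Then
\begin{equation}\label{En}
\frac{dE}{dt}\le Ct^{-1/2}E+2\int_\Omega(\ep'\Delta u'-\ep\Delta u)\cdot v .
\end{equation}
In particular, for each $\ep\in[0,1]$ a Lipschitz solution is determined by its data.
\end{lemm}

\begin{proof}
We have
\begin{equation}\label{phi}
\begin{gathered}
\varphi_t-\Delta\varphi=G_1+G_2,\qquad G_1=-v\cdot\nabla d',\\
G_2=-u\cdot\nabla\varphi+\big(\nabla\varphi:\nabla(d'+d)\big)d'+|\nabla d|^2\varphi .
\end{gathered}
\end{equation}
Testing with $\varphi-\Delta\varphi$ gives $\frac d{dt}\|\varphi\|_{H^1}^2+\|\Delta\varphi\|^2\le CE$. By \eqref{d1}, the forces satisfy $\|f'-f\|\le C\|\Delta\varphi\|+Ct^{-1/2}\|\nabla\varphi\|$. Testing the difference of the momentum equations with $v$ now gives \eqref{En}. If $\ep'=\ep>0$, the trace inequality gives
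\[
\int_\Omega\Delta v\cdot v=-\|\nabla v\|^2+\int_\Gamma Kv\cdot v\le C\|v\|^2 .
\]
Uniqueness follows from Gronwall's lemma.
\end{proof}

\begin{lemm}\label{Lloc}
Let $\ep\in(0,1]$. A Lipschitz solution satisfying \eqref{qual} exists for a time that depends on the data only through an upper bound for $\|u_0\|_1+\|d_0\|_{1+\beta}$. Under \eqref{data},
\[
\limsup_{t\to0}\big(\|u(t)\|_1+\|\nabla d(t)\|_0\big)\le C_2,
\]
where $C_2\ge C_0$ does not depend on $\ep$.
\end{lemm}

\begin{proof}
Let $z=e^{-t\mathcal A}u_0$. By \eqref{H2}, $\|z(t)\|_1$ is integrable in time. As in \eqref{Ubc} and \eqref{HR}, the components of $Mz$ solve heat equations with homogeneous Neumann or Dirichlet conditions, and with sources bounded in $L^q$ by $C\|z\|_1$. We use \eqref{H2}, and \eqref{SH} with zero drift and $\gamma=1$, to get
\[
\|z(t)\|_1\le C\|u_0\|_1+C\int_0^t(t-s)^{-\frac12-\frac3{2q}}\|z(s)\|_1\,ds .
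\]
So $\|z(t)\|_1\le C\|u_0\|_1$ for $t\le1$. The two heat semigroups are strongly continuous on $H^1$ and $H^1_0$, so $z(t)\to u_0$ in $H^1$ as $t\to0$.

Consider now the integral equations
\[
u=z(\ep t)+\int_0^te^{-\ep(t-s)\mathcal A}\PP(f-u\cdot\nabla u)\,ds,\qquad d=e^{t\Delta}d_0+\int_0^te^{(t-s)\Delta}G\,ds,
\]
with $f=-\nabla d\cdot\Delta d$ and $G$ as in Lemma \ref{Ld}. We use the norm
\[
\sup_{0<t\le\tau}\big(\|u\|_1+\|d\|_{1+\beta}+t^{\frac12-\sigma}\|d\|_{2+\alpha}\big).
\]
On a ball of this space, $t^{1/2-\sigma}(f-u\cdot\nabla u)\in L^\infty$ and $G\in C^\beta$ are bounded and depend on $(u,d)$ in a Lipschitz way. By Proposition \ref{P2}, the two integrals have norm and Lipschitz constant $O_\ep(\tau^{\sigma-3/(2q)})$. For small $\tau$ the contraction principle gives a solution.

The velocity integral tends to zero in $W^{1,\infty}$ as $t\to0$, and \eqref{H2} gives $\|u\|_{1+\alpha}\le C_\ep t^{-\kappa}$. This proves \eqref{qual} and the bound at $t=0$. Smoothness for $t>0$ follows by the usual bootstrap, which applies maximal regularity to time derivatives and then elliptic regularity. Finally, $g=|d|^2-1$ solves $D_tg-\Delta g=2|\nabla d|^2g$ with zero initial and Neumann data, so $g=0$.
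\end{proof}

By Lemma \ref{Ld}, this solution can be continued as long as $\|u\|_1+\|\nabla d\|_0$ stays bounded. The point of the next lemma is that $C_*$ does not depend on $\Lambda$. The use of a maximum principle for the vorticity under Navier conditions goes back to the two dimensional work \cite{CMR}.

\begin{lemm}\label{Lc}
In the setting of Theorem \ref{T3} there is $\eta_0\in(0,1]$, independent of $\ep$ and $T'$, with the following property. Suppose that, for some field $\bar u$,
\[
\|\bar u\|_1\le\Lambda_0,\qquad \|\nabla d\|_0\le\Lambda_0,\qquad \|u-\bar u\|_0\le\eta_0\qquad\text{on }[0,T'].
\]
Then, with $C_*=C_*(\Omega,A,C_0,\Lambda_0,T)$,
\[
\sup_{[0,T']}\|u\|_1\le C_*\Big(1+\int_0^{T'}\big(\|\Sigma\|_1+\|h\|_1\big)\,dt\Big).
\]
\end{lemm}

\begin{proof}
Let $e\in\mathcal T(x_0,t)$ be a unit vector. By \eqref{fr} and Theorem \ref{T3}, $|\partial_eu(x)-\partial_eu(x_0)|\le C|x-x_0|^\alpha$. Average over a ball of radius $cr$ contained in $\Omega_r(x_0)$, and integrate $\partial_e(u-\bar u)$ by parts. This gives
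\[
|\partial_eu(x_0)|\le\Lambda_0+C\eta_0/r+Cr^\alpha .
\]
Choose $r$, and then $\eta_0$, so that the right side is at most $\Lambda_1=\Lambda_0+1$.

From here on, $C'$ depends only on $\Omega$, $A$ and $\Lambda_0$. Take an orthonormal frame whose first two vectors span $\mathcal T(x_0,t)$. At $x_0$ we have $|\partial_1u|,|\partial_2u|\le\Lambda_1$, so $|\omega_3|\le2\Lambda_1$. The identities $\curl u=\omega$ and $\dv u=0$ give $|\partial_3u|\le|\omega|+C'$. Hence
\[
|\nabla u|\le C'(1+|\omega|),\qquad |\omega\cdot\nabla u|\le2\Lambda_1|\omega|+2\Lambda_1|\partial_3u|\le C'(1+|\omega|).
\]
Since $L\omega=\omega\cdot\nabla u+\curl f$ and $|u|\le\Lambda_1$, \eqref{f} implies
\[
|L\omega|\le C'\big(1+|\omega|+\|\Sigma\|_1+\|h\|_1\big).
\]
On $\Gamma$ the plane $\mathcal T$ is the tangent plane, so $|\omega\cdot n|\le2\Lambda_1$. Also $\omega\times n=Bu$ there. Thus $|\omega|\le C'$ on $\Gamma$. The initial vorticity is bounded and is attained in $L^2$. We conclude by the weak maximum principle for the Cartesian components of $\omega$ and Gronwall's lemma.
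\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $T=1$, $\bar u=u_0$ and $\Lambda_0=C_0+1$, and then $\Lambda=2C_*+\Lambda_0+C_2+1$. By Lemma \ref{Lloc}, \eqref{Lam} holds for a short time. As long as it holds, Theorem \ref{T3} and Lemma \ref{Ld} give
\[
\|u(t)-u_0\|_0+\|\nabla d(t)-\nabla d_0\|_0+\int_0^t\big(\|\Sigma\|_1+\|h\|_1\big)\,ds\le Ct^\sigma .
\]
Choose $T_0\le1$ with $CT_0^\sigma\le\eta_0$. For $T'\le T_0$, Lemma \ref{Lc} then improves \eqref{Lam} to
\[
\|u\|_1+\|\nabla d\|_0\le2C_*+\Lambda_0\le\Lambda-1 .
\]
The left side is continuous for $t>0$. Hence the solution exists and satisfies \eqref{Lam} on $[0,T_0]$. Theorem \ref{T3} gives \eqref{main}, and Lemma \ref{LE} gives uniqueness.
\end{proof}

\section{Proof of Theorem \ref{T2} (Inviscid Limit)}\label{S5}

By Theorems \ref{T1} and \ref{T3}, the family $(u^\ep,d^\ep,\nabla d^\ep)$ is bounded and equicontinuous on $\overline\Omega\times[0,T_0]$. A subsequence converges uniformly. By interpolation, $\nabla^2d^\ep(t)$ converges for each $t>0$, and it is dominated by $Ct^{-1/2}$. The limit is an inviscid Lipschitz solution. It is unique by Lemma \ref{LE}, so $T^*\ge T_0$ is well defined.

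Fix $T<T^*$. Quantities without a superscript now refer to the inviscid solution, except that $L$ and $p_2$ refer to the viscous one. Constants may depend on the inviscid solution. We put
\[
v=u^\ep-u,\qquad \varphi=d^\ep-d,\qquad \delta=\sqrt\ep .
\]

\begin{lemm}\label{Llong}
For small $\ep$, the viscous solution exists on $[0,T]$ and satisfies the bounds of Theorem \ref{T3} there, uniformly in $\ep$.
\end{lemm}

\begin{proof}
Let $\Lambda_0=1+\sup_{[0,T]}(\|u\|_1+\|\nabla d\|_0)$ and $I=\int_0^T(\|\Sigma\|_1+\|h\|_1)\,dt$. The integral is finite by Lemma \ref{Ld}. Put $\Lambda=C_*(2+I)+\Lambda_0+C_2+1$, and suppose that $(u^\ep,d^\ep)$ satisfies \eqref{Lam} on $[0,T']$.

Theorem \ref{T3} gives $\ep\|\Delta u^\ep\|_0\le C\delta t^{-1/2}$, so \eqref{En} gives $E\le C\ep$. All limits below are taken as $\ep\to0$ and are uniform in $T'$. By interpolation, $\|v\|_0+\|\varphi\|_1\to0$. On $[\tau,T']$, for fixed $\tau>0$, interpolation with \eqref{d1} gives $\|\varphi\|_2\to0$. Then $\|\varphi_t\|_0\to0$ by \eqref{phi}, and $\|\varphi_t\|_1\to0$ by \eqref{d1} again. In view of the integrable bound \eqref{d2},
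\[
\int_0^{T'}\big(\|\Sigma^\ep-\Sigma\|_1+\|h^\ep-h\|_1\big)\,dt\to0 .
\]
For small $\ep$, Lemma \ref{Lc} with $\bar u=u$ therefore gives
\[
\|u^\ep\|_1+\|\nabla d^\ep\|_0\le C_*(2+I)+\Lambda_0\le\Lambda-1 .
\]
By continuation we can take $T'=T$.
\end{proof}

\begin{lemm}\label{Lphi}
Let $q\le m<\infty$ and $\mathcal E_m(t)=\ep+\sup_{s\le t}\|v(s)\|_{L^m}$. With constants depending on $m$,
\[
\|\varphi\|_{1+\alpha}\le C\mathcal E_m,\qquad \|\Delta\varphi\|_0\le C(\mathcal E_m+\|v\|_0),\qquad |f^\ep-f|\le C|v|+Ct^{-1/2}\mathcal E_m .
\]
\end{lemm}

\begin{proof}
By \eqref{phi} and \eqref{H2},
\[
\|\varphi(t)\|_{1+\alpha}\le C\int_0^t(t-s)^{-\kappa}\big(\|v\|_{L^m}+\|\varphi\|_1\big)\,ds .
\]
This gives the first bound, and hence $\|G_2\|_\alpha\le C\mathcal E_m$. By \eqref{H1}, $G_2$ contributes at most $C\mathcal E_m$ to $\|\varphi_t\|_0$. The contribution of $G_1=-v\cdot\nabla d^\ep$ to $\varphi_t$ is
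\begin{equation}\label{G1}
e^{t\Delta}G_1(t)+\int_0^t\Delta e^{(t-s)\Delta}\big(G_1(s)-G_1(t)\big)\,ds .
\end{equation}

To estimate the integral we need some time regularity of $v$. We have $f=-\dv\Sigma+\frac12\nabla|\nabla d|^2$, and $\Sigma n=0$ on $\Gamma$. Hence, for smooth $\psi$,
\[
\int_\Omega v_t\cdot\psi=\int_\Omega\big(u^\ep\otimes u^\ep-u\otimes u+\Sigma^\ep-\Sigma-\ep\nabla u^\ep\big):\nabla\PP\psi+\ep\int_\Gamma\partial_nu^\ep\cdot\PP\psi .
\]
Thus $\|v_t\|_{W^{-1,m}}\le C\mathcal E_m$. Together with \eqref{d1}, this gives
\begin{align*}
\|(v(s)-v(t))\cdot\nabla d^\ep(t)\|_{W^{-1,m}}&\le C(t-s)\,t^{\sigma-\frac12}\mathcal E_m(t),\\
\|v(s)\cdot(\nabla d^\ep(s)-\nabla d^\ep(t))\|_{L^m}&\le C(t-s)^\sigma\mathcal E_m(t).
\end{align*}
By \eqref{H1}, \eqref{H2} and \eqref{q}, the integral in \eqref{G1} is bounded in $L^\infty$ by
\[
C\mathcal E_m\int_0^t\tau^{-1-\frac3{2m}}\big(\tau^{\frac12}t^{\sigma-\frac12}+\tau^\sigma\big)\,d\tau\le C\mathcal E_m .
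\]
The first term of \eqref{G1} is bounded both by $C\|v\|_0$ and by $Ct^{-1/2}\mathcal E_m$. The former bound and \eqref{phi} give the estimate for $\Delta\varphi$. The latter gives $\|\varphi_t\|_0\le Ct^{-1/2}\mathcal E_m$. The estimate for $f^\ep-f$ then follows from \eqref{f} and \eqref{d1}.
\end{proof}

\begin{lemm}\label{Lreg}
If $u_0\in C^{1+\alpha}$, then $\|u\|_{1+\alpha}\le C$ and $\|D_t\omega\|_\alpha\le Ct^{\sigma-1}$ on $(0,T]$.
\end{lemm}

\begin{proof}
The transported fields of the viscous solutions are bounded in $C^\alpha$ and are uniformly Lipschitz along trajectories. So a subsequence converges uniformly. Since $\nabla u^\ep\to\nabla u$ weakly-$*$, the limits $Y^k$ and the functions $W^k=Y^k\cdot\nabla u$ are bounded in $C^\alpha$. The nondegeneracy in \eqref{Y} also passes to the limit.

As in Lemma \ref{Lc}, the pointwise linear map $\nabla u\mapsto(\omega,\dv u,W^1,\dots,W^{k_0})$ is uniformly injective. It therefore has a left inverse that is bounded in $C^\alpha$. Thus $\nabla u=\mathcal B_1\omega+\mathcal B_0$, with $\mathcal B_0$ and $\mathcal B_1$ bounded in $C^\alpha$.

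Insert this into $D_t\omega=\omega\cdot\nabla u-\curl(\Sigma u+h)$. By \eqref{d2}, the right side becomes a quadratic polynomial in $\omega$ whose coefficients have $C^\alpha$ norm at most $Ct^{\sigma-1}$. We already know that $\omega$ is bounded. Gronwall's lemma for the difference of its values on two trajectories gives $\|\omega\|_\alpha\le C$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: proof of (i).} Existence and the uniform bounds are given by Lemma \ref{Llong}. Since $u^\ep$ and $v$ are divergence free and tangent, $\QQ(u^\ep\cdot\nabla v)=\QQ(v\cdot\nabla u^\ep)$; this identity is also used in \cite{XX}. Therefore
\begin{equation}\label{v}
v_t+u^\ep\cdot\nabla v=\ep\Delta u^\ep+F,\qquad F=\PP(f^\ep-f-v\cdot\nabla u)+\QQ(v\cdot\nabla u^\ep)-\ep\nabla p_2 .
\end{equation}
By \eqref{E1}, $\|\nabla p_2\|_{L^m}\le C_m$ for all finite $m$. For $m\ge q$, Lemma \ref{Lphi} now gives
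\[
\frac d{dt}\|v\|_{L^m}\le C_mt^{-1/2}(\mathcal E_m+\delta).
\]
Hence $\mathcal E_m\le C_m\delta$. Lemma \ref{Lphi} and the inequality $\|v\|_0\le C_m\|v\|_{L^m}^{m/(m+3)}\|v\|_1^{3/(m+3)}$ give \eqref{r1}.

\emph{Step 2: the viscous term.} Assume from now on that $u_0\in C^{1+\alpha}$. By Lemma \ref{Lreg}, extending $u$ and mollifying at scale $\delta$ gives a field $u_\delta$ with
\[
|\nabla(u-u_\delta)|+\delta|\nabla^2u_\delta|\le C\delta^\alpha .
\]
Let $\vartheta>0$ be a weight with $|\nabla\vartheta|\le C\vartheta/\delta$, and write $\|g\|_\vartheta^2=\int_\Omega|g|^2\vartheta$. Integration by parts gives
\[
\int_\Omega\Delta u^\ep\cdot v\vartheta=\int_\Omega\Delta u_\delta\cdot v\vartheta-\int_\Omega\nabla(v+u-u_\delta):\nabla(v\vartheta)+\int_\Gamma\partial_n(u^\ep-u_\delta)\cdot v\vartheta .
\]
The boundary term is at most $C\int_\Gamma|v|\vartheta\le C\int_{\{\rho<\delta\}}(|v|/\delta+|\nabla v|)\vartheta$. By Young's inequality,
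\begin{equation}\label{visc}
2\ep\int_\Omega\Delta u^\ep\cdot v\vartheta\le-\ep\|\nabla v\|_\vartheta^2+C\|v\|_\vartheta^2+C\delta^{2+2\alpha}\int_\Omega\vartheta+C\delta^2\int_{\{\rho<\delta\}}\vartheta .
\end{equation}
Taking $\vartheta=1$ and using \eqref{En}, we obtain
\begin{equation}\label{L2}
\sup_{[0,T]}\|v\|\le C\delta^{1+a},\qquad \int_0^T\|\nabla v\|^2dt\le C\delta^{2a}.
\end{equation}

\emph{Step 3: the uniform rate.} Put $\mathcal D=1+\delta^{-1}\sup_{[0,T]}\|v\|_0$ and $\mu=4a/q$. Then $\mu<\min\{1,2\alpha\}$. Interpolation with \eqref{L2} gives
\[
\mathcal E_q(T)\le C\delta^{1+\mu/2}\mathcal D^{1-2/q}.
\]
Fix $(x_0,t_0)$, let $X$ be the trajectory of $u^\ep$ with $X(t_0)=x_0$, and take
\[
\vartheta=\big(|x-X(t)|^2+\delta^2\big)^{(\mu-3)/2}.
\]
Then $|\vartheta_t+u^\ep\cdot\nabla\vartheta|\le C\vartheta$ and $\int_{\{\rho<\delta\}}\vartheta\le C\delta^\mu$. Also $\vartheta$ is uniformly bounded in $L^s(\Omega)$ for some $s>1$, so $\|\nabla p_2\|_\vartheta\le C$. Lemmas \ref{LW} and \ref{Lphi} give $\|F\|_\vartheta\le C\|v\|_\vartheta+Ct^{-1/2}\mathcal E_q$. By \eqref{v} and \eqref{visc},
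\[
\frac d{dt}\|v\|_\vartheta^2\le Ct^{-1/2}\big(\|v\|_\vartheta^2+\mathcal E_q^2+\delta^{2+\mu}\big).
\]
Hence $\|v(t_0)\|_\vartheta\le C\delta^{1+\mu/2}\mathcal D^{1-2/q}$. Since $v$ is uniformly Lipschitz,
\[
|v(x_0,t_0)|\le C\delta+C\delta^{-3/2}\|v(t_0)\|_{L^2(\Omega_\delta(x_0))}\le C\delta+C\delta^{-\mu/2}\|v(t_0)\|_\vartheta\le C\delta\,\mathcal D^{1-2/q}.
\]
Thus $\mathcal D\le C\mathcal D^{1-2/q}$, which means $\|v\|_0\le C\delta$. Interpolation with \eqref{L2} proves the first bound in \eqref{r2}. Lemma \ref{Lphi} proves the third.

\emph{Step 4: the gradient rate.} We now have $\|\varphi\|_1+\|\varphi\|_{H^2}\le C\delta$. By \eqref{phi} and \eqref{d1},
\[
\|G_1+G_2\|_{H^1}\le C\|\nabla v\|+C\delta t^{\sigma-1/2}.
\]
Expanding \eqref{phi} in Neumann eigenfunctions and using \eqref{L2} gives $\int_0^T\|\nabla\Delta\varphi\|^2dt\le C\delta^{2a}$. Since $\curl f=\sum_j\nabla d_j\times\nabla\Delta d_j$, it follows from \eqref{d2} that
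\begin{equation}\label{cf}
\int_0^T\|\curl(f^\ep-f)\|\,dt\le C\delta^a .
\end{equation}

Let $\zeta=\omega^\ep-J\omega$. Apply Lemma \ref{LJ} with the inviscid velocity, and use Lemma \ref{Lreg} and $|v|\le C\delta$. This gives
\[
LJ\omega=D_tJ\omega+v\cdot\nabla J\omega-\ep\Delta J\omega=\omega\cdot\nabla u+\curl f+O(\delta^\alpha t^{\sigma-1}).
\]
Hence $\int_0^T\|L\zeta\|\,dt\le C\delta^a$, by \eqref{L2} and \eqref{cf}.

Let $\chi_1=1-\chi(\rho/\delta)$, with $\chi$ as in Lemma \ref{LY}. It vanishes near $\Gamma$ and differs from $1$ on a set of measure $O(\delta)$. Since $|\zeta|+\delta\sqrt t\,|\nabla\zeta|\le C$,
\[
\|L(\chi_1\zeta)-\chi_1L\zeta\|\le C\delta^{1/2}t^{-1/2},\qquad \|(1-\chi_1)\zeta\|\le C\delta^{1/2}.
\]
Also $\|\zeta(0)\|\le C\delta^\alpha$. The $L^2$ estimate for $\chi_1\zeta$ therefore gives $\|\zeta\|\le C\delta^a$. It follows that
\[
\|\nabla v\|\le C(\|\curl v\|+\|v\|)\le C\delta^a .
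\]
Interpolation with $\|\nabla v\|_0\le C$ completes the proof of (ii).

\emph{Step 5: proof of (iii).} Work at the given time $t$. There are an open piece $\Gamma'\subset\Gamma$, a constant unit vector $e$ and $c_0>0$ such that $e\cdot(Ku-\Pi\partial_nu)\ge3c_0$ on $\Gamma'$. Let $g=e\cdot\Pi v$. Since $\Pi\partial_nu^\ep=Ku^\ep$ and $\|v\|_0\to0$, we have $\partial_ng\ge2c_0$ on $\Gamma'$ for small $\ep$.

Consider the inward normal segments of length $c_1\delta$ that start from $\Gamma'$. By \eqref{main} and Lemma \ref{Lreg}, $N\cdot\nabla g$ varies along such a segment by at most $Cc_1t^{-1/2}+C\delta^\alpha$. For small $c_1$ and $\ep$ we thus have $N\cdot\nabla g\ge c_0$ on each segment. Consequently $|g|\ge c_0c_1\delta/4$ on at least half of it. As $\Pi$ is constant along the segments, each of the inequalities $|\nabla v|\ge c_0$ and $|v|\ge c\delta$ holds on a set of measure at least $c\delta$. This proves \eqref{r3}.
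\end{proof}

\end{document}
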